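\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\It}[1]{P^{\circ #1}}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\epsilon}{\varepsilon}
\title{Galois groups at large points and arithmetic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a polynomial of degree $D\ge2$ over a number field, not conjugate to a power or to $\pm$ a Chebyshev polynomial, and let $\alpha$ have infinite orbit. We prove that the Galois group of $\It n(X)-\It n(\alpha)$ has order at least $\exp(D^n/n^c)$. Apart from the factor $n^c$, which we remove for quadratic polynomials with infinite critical orbit, this is best possible, and it is the growth predicted by Boxall, Jones and Schmidt. The proof rests on a form of Hilbert's irreducibility theorem which holds at every sufficiently large $S$-integer.
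\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a polynomial over a number field $K$. Hilbert's irreducibility theorem says that $F(X)-\gamma$ has the same Galois group as $F(X)-T$ for most $\gamma$. We will bound the difference between these groups at \emph{every} $\gamma$ that is large enough. Write $h$ for the absolute logarithmic height, and $h(F)$ for the affine height of the vector of coefficients of $F$. Given $0<\eta\le1$, call an algebraic number $\gamma$ \emph{$\eta$-concentrated} over $K$ if there is a place $v$ of $K$ such that
\[
\log|\gamma|_w\ge\eta h(\gamma)
\]
for every place $w$ of $K(\gamma)$ above $v$. For example, if $S$ is a finite set of places containing the infinite ones, then every non-zero $S$-integer of $K$ is $1/|S|$-concentrated.

\begin{thm}\label{hilbert}
Let $F\in K[X]$ be monic of degree $M\ge2$, and put $c=1000[K:\Q]^2/\eta^2$. Suppose that $L$ is a finite extension of $K$, that $\gamma\in L$ is $\eta$-concentrated over $K$ and that
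\[
h(\gamma)\ge cM^5(h(F)+\log M).
\]
Then the Galois group of $F(X)-\gamma$ over $L$ has index at most $c[L:K]M^2$ in the Galois group of $F(X)-T$ over $K(T)$.
\end{thm}

Both bounds are polynomial in $M$, although the groups may have order $M!$. Some power of $M$ is needed in the index, as one sees by taking $\gamma\in F(K)$.

The use of a large place to force irreducibility goes back to Runge, and was developed by Sprind\v zuk \cite{Spr}, Bombieri \cite{Bom} and D\`ebes \cite{Deb}. Our proof belongs to this tradition. Its form, a bound for the dimension of a space of power series in terms of radii of convergence, is borrowed from Andr\'e's algebraicity criterion \cite[Chapter VIII]{And} and the holonomy bounds of Calegari, Dimitrov and Tang \cite{CDT}. Other quantitative versions of Hilbert's theorem, such as \cite{CD,PS}, count the exceptional $\gamma$ and so do not apply to a prescribed one.

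Our main results are in arithmetic dynamics. Let $P\in K[X]$ have degree $D\ge2$ and iterates $\It n$. For $\alpha\in K$ put
\[
S_{\alpha,n}=\{\beta:\It n(\beta)=\It n(\alpha)\},\qquad K_n=K(S_{\alpha,n}).
\]
The union of the $S_{\alpha,n}$ is the small orbit of $\alpha$, the dynamical counterpart of the set of torsion translates of a point \cite{Sch}. For $\alpha$ not preperiodic, Boxall, Jones and Schmidt \cite{BJS} proved that some $\beta\in S_{\alpha,n}$ has degree $\gg D^{n/4-\epsilon n}$, and degree $\gg D^n$ if $\alpha$ is large at a finite place. They predicted that for generic $P$ the degree $[K_n:K]$ grows exponentially in $D^n$. They also asked about the degree of each \emph{primitive} element of $S_{\alpha,n}$, meaning one outside $S_{\alpha,n-1}$.

Call $P$ \emph{exceptional} if it is linearly conjugate to $X^D$ or to $\pm$ a Chebyshev polynomial. In that case $[K_n:K]\ll D^n$. For all other polynomials we settle both questions up to a power of $n$.

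\begin{thm}\label{main}
Suppose that $P$ is not exceptional and that $\alpha\in K$ is not preperiodic. There is a constant $c$, depending on $K$, $P$ and $\alpha$, such that for $n\ge c$
\[
[K_n:K]\ge\exp(D^n/n^c).
\]
More precisely, every primitive $\beta\in S_{\alpha,n}$ has degree at least $D^n/n^c$ over $K$, and the normal closure of $K(\beta)$ has degree at least $\exp(D^n/n^c)$ over $K$.
\end{thm}

The Galois group acts on a $D$-ary tree with $n$ levels, so $\log[K_n:K]\ll D^n$ in every case. The method behind Theorem \ref{main} also gives an asymptotic formula. Let $\Gamma_n$ be the Galois group of $\It n(X)-T$ over $\C(T)$. We will see that $\log|\Gamma_n|\sim\delta D^n$ with $\delta>0$ when $P$ is not exceptional.

\begin{thm}\label{full}
Suppose that $P$ is not exceptional. There is a constant $c$, depending only on $P$, $[K:\Q]$ and $\eta$, with the following property. If $n\ge c$ and $\gamma\in K$ is $\eta$-concentrated with $h(\gamma)\ge n^cD^n$, then the Galois group $G$ of $\It n(X)-\gamma$ over $K$ satisfies
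\[
\log|G|\ge(1-1/n)\log|\Gamma_n|.
\]
\end{thm}

For quadratic polynomials the powers of $n$ can be removed.

\begin{thm}\label{quadratic}
Suppose that $D=2$ and that the finite critical point of $P$ has infinite orbit. Then Theorem \ref{main} holds with $c$ in place of $n^c$. Moreover, for each $\epsilon>0$ there is a constant $c$, depending on $P$, $[K:\Q]$, $\eta$ and $\epsilon$, such that the Galois group of $\It n(X)-\gamma$ over $K$ has order at least $2^{(1-\epsilon)2^n}$ whenever $n\ge c$ and $\gamma\in K$ is $\eta$-concentrated with $h(\gamma)\ge c2^n$.
\end{thm}

So for such $P$, if $\alpha$ is an $S$-integer of large enough height then $[K_n:K]$ lies between $2^{(1-\epsilon)2^n}$ and $2^{2^n}$ for all large $n$.

Most work on Galois groups of iterates keeps the base point $\gamma$ fixed; see the survey \cite{Jon}. There the finite index conjecture of Boston and Jones \cite{BJ} is known in special families, as in Stoll's work \cite{Sto}, and under Diophantine conjectures and irreducibility assumptions, as in \cite{BT}. Our method needs $h(\gamma)$ to grow with $n$ and does not prove that conjecture. We are also unable to remove the factor $n^c$ from Theorem \ref{main} in general, and the constant there is ineffective, because we use Siegel's theorem on integral points.

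Theorem \ref{hilbert} is proved in the next section. Applied directly to $\gamma=\It n(\alpha)$, it controls only the first $n/6$ levels of the tree of preimages. But it also applies to each preimage of $\gamma$, and shows that the Galois group is nearly generic on many overlapping subtrees. Section \ref{monodromy} contains the facts we need about $\Gamma_n$, and in Section \ref{groups} we show that a subgroup which is nearly generic on these subtrees must be large. Theorems \ref{main} and \ref{full} follow in Section \ref{bounds}, and the last section treats quadratic polynomials.

\section{Galois groups at large points}\label{runge}

For a place $w$ of a number field $L$, let $|\cdot|_w$ extend a standard absolute value of $\Q$, and put $d_w=[L_w:\Q_w]/[L:\Q]$. We prove Theorem \ref{hilbert} for several polynomials at once.

\begin{thm}\label{several}
Let $F_1,\dots,F_r\in K[X]$ be monic of degree $M\ge2$. Let $B$ be the sum of $\log M$ and the affine height of the vector of all their coefficients. Put $d=[K:\Q]$ and $c=1000d^2/\eta^2$. Suppose that $L/K$ is finite, that $\gamma\in L$ is $\eta$-concentrated over $K$ and that $h(\gamma)\ge crM^5B$. Then each $F_i-\gamma$ has simple roots, and the Galois group $H$ of $\prod(F_i-\gamma)$ over $L$ has index at most $c[L:K]M^2$ in the Galois group $\mathcal A$ of $\prod(F_i-T)$ over $K(T)$.
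\end{thm}

We will expand the roots of $F_i-T$ at infinity and at $\gamma$, and play the two expansions against each other. Write $h=h(\gamma)$, and let $A_w$ be the largest absolute value at $w$ of a coefficient of the $F_i$. Put $\rho_w=|M|_w^2/A_w$ for finite $w$ and $\rho_w=1/(4A_w)$ for infinite $w$. Then $\rho_w\le1$ and
\begin{equation}\label{rhosum}
\sum_w d_w\log(1/\rho_w)\le4B.
\end{equation}

\begin{lemma}\label{infinity}
There is a series $\psi_i=z^{-1}+\cdots\in K((z))$ with $F_i(\psi_i)=z^{-M}$. The series $z\psi_i$ converges and is bounded on $|z|_w<\rho_w$, and is bounded by $1$ there if $w$ is finite.
\end{lemma}

\begin{proof}
Write $F_i=X^M+\sum_{k\ge1}a_kX^{M-k}$, $\psi_i=(1+M\xi)/z$ and $z=M^2y$. The equation becomes
\[
\xi+\sum_{k\ge2}\binom MkM^{k-2}\xi^k+\sum_{k\ge1}a_kM^{2k-2}y^k(1+M\xi)^{M-k}=0 .
\]
This has a solution $\xi\in yK[[y]]$ whose $j$-th coefficient is a polynomial over $\Z$ of degree at most $j$ in the $a_k$. That deals with the finite places. At an infinite place the critical points of $F_i$ have modulus at most $2A_w$, so the critical values have modulus at most $(4A_w)^M$. Hence $\psi_i$ continues analytically to $0<|z|_w<\rho_w$. It is bounded away from $z=0$, being a root of $F_i-z^{-M}$.
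\end{proof}

Let $v$ be a place as in the definition of $\eta$-concentrated, let $\C_v$ be a completed algebraic closure of $K_v$, and put $\ell=[L:K]$ and $U=\eta h/M$. For each of the $\ell$ embeddings of $L$ in $\C_v$ over $K$, fix an extension $\iota$ to $\overline K$ and a point $z_\iota$ with $z_\iota^{-M}=\iota\gamma$. We have $|z_\iota|\le e^{-U}$, and $\rho_v\ge e^{-4dB}$ by \eqref{rhosum}. So
\begin{equation}\label{close}
2|z_\iota|\le e^{-U/2}\rho_v.
\end{equation}
Since $F_i(X)-z^{-M}=\prod_{\zeta^M=1}(X-\psi_i(\zeta z))$, the roots of $F_i-\iota\gamma$ are the numbers $\psi_i(\zeta z_\iota)$. Differentiating $F_i(\psi_i)=z^{-M}$ shows that they are simple.

Each root $b$ of $F_i-\gamma$ is therefore the constant term of a unique series $x_{i,b}\in K(b)[[T-\gamma]]$ with $F_i(x_{i,b})=T$.

\begin{lemma}\label{atgamma}
There are $0<\sigma_w\le1$, indexed by the places of $L$ and almost all equal to $1$, such that
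\[
\sum_w d_w\log(1/\sigma_w)\le4rM^2h
\]
and, for any extension of $w$, every $x_{i,b}$ converges and is bounded on $|T-\gamma|_w<\sigma_w$. For almost all $w$ the bound is $1$.
\end{lemma}

\begin{proof}
Put $E_w=(\epsilon_w\max\{A_w,|\gamma|_w\})^M$, where $\epsilon_w$ is $7$ for infinite $w$ and $1$ for finite $w$. Write $F_i(b+y)-\gamma=\sum_{k\ge1}f_ky^k$. Cauchy's bound for the roots of $F_i-\gamma$ gives $|f_k|_w\le E_w$. With $y=f_1Y$ and $T-\gamma=f_1^2V$, the equation $F_i(b+y)=T$ reads
\[
V=Y+\sum_{k\ge2}f_kf_1^{k-2}Y^k,
\]
and the $k$-th coefficient has absolute value at most $E_w^{k-1}$. For finite $w$ the inverse series converges on $|V|_w<1/E_w$. For infinite $w$ it is majorized by the inverse of $Y-E_wY^2/(1-E_wY)$, and so converges on $|V|_w<1/(6E_w)$. In both cases $x_{i,b}$ converges on $|T-\gamma|_w<|f_1|_w^2/E_w^2$. Its values are roots of $F_i-T$, which gives the bounds.

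Let $\Delta=\prod_{i,b}F_i'(b)\in L^\times$ and take $\sigma_w=|\Delta|_w^2E_w^{-2rM}$. By the product formula the sum in the statement is at most $2rM^2(\log7+B+h)\le4rM^2h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
The $x_{i,b}$ generate a splitting field $\Omega$ of $\prod(F_i-T)$ over $K(T)$. The action of $\Gal(\overline K/L)$ on coefficients identifies $H$ with a subgroup of $\mathcal A$, and $\Omega^H\subset L((T-\gamma))$. Put $\nu=[\mathcal A:H]$. The traces from $\Omega$ to $\Omega^H$ of the monomials in the $x_{i,b}$ span $\Omega^H$ over $K(T)$. Choose a basis $\theta_1,\dots,\theta_\nu$ from among them. Put $\lambda=\lceil8d/\eta\rceil$ and suppose, for a contradiction, that $\nu\ge6\lambda d\ell M^2$. This suffices, as $6\lambda d\le c$.

Let $Q$ be an integer tending to infinity, put $t_0=\lambda MQ$, and consider
\[
\Theta=\sum_{j=1}^{\nu}\sum_{k=0}^{Q-1}p_{jk}T^k\theta_j,\qquad p_{jk}\in\Z .
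\]
Implied constants, and constants $C_w$, may depend on everything except $Q$ and the $p_{jk}$. Almost all $C_w$ equal $1$.

By uniqueness, $\iota x_{i,b}$ is the Taylor expansion at $z_\iota$ of one of the functions $\psi_i(\zeta z)$, in the parameter $T-\iota\gamma$ with $T=z^{-M}$. Substituting these functions in $\Theta$ gives a Laurent series $\Theta_\iota(z)$ over $K'=K(\mu_M)\subset\C_v$ whose expansion at $z_\iota$ is $\iota\Theta$. Its pole at $0$ has order at most $MQ+O(1)$.

We ask that every $\Theta_\iota$ vanish to order at least $t_0$ at $0$. This is a system of at most $3\ell t_0$ linear equations over $K'$. By Lemma \ref{infinity} and \eqref{rhosum}, each has height at most $4B(t_0+MQ)+O(1)\le8Bt_0+O(1)$. The number $\nu Q$ of unknowns is at least $2[K':\Q]$ times the number of equations. So the relative form of Siegel's lemma \cite[Theorem 2.9.19]{BG} gives a non-zero solution in $\Z$ with $\log\max|p_{jk}|\le8Bt_0+O(\log Q)$. Put $p_w=\nu Q\max|p_{jk}|$ for infinite $w$ and $p_w=1$ for finite $w$. Then $\log p_w\le9Bt_0$ for large $Q$.

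As the $\theta_j$ are independent, $\Theta\neq0$. Let $\mu$ be its order at $\gamma$, and let $t\ge t_0$ be the least order at $0$ of any $\Theta_\iota$. Lemma \ref{infinity} and Schwarz's lemma give, at each place $w$ of $K'$,
\begin{equation}\label{schwarz}
|\Theta_\iota(z)|_w\le C_wp_w\rho_w^{-MQ}(|z|_w/\rho_w)^t\qquad(|z|_w<\rho_w).
\end{equation}

First take $\iota$ such that $\Theta_\iota$ has order $t$, and let $a\in K'$ be its leading coefficient. Then $|a|_w\le C_wp_w\rho_w^{-t-MQ}$. The place given by $K'\subset\C_v$ has weight $d_w\ge1/(dM)$. There $\Theta_\iota$ has a zero of order $\mu$ at $z_\iota$, so Jensen's inequality improves the bound by the factor $(|z_\iota|/\rho_v)^\mu\le e^{-\mu U/2}$. The product formula gives
\begin{equation}\label{first}
\frac{\mu U}{2dM}\le9Bt_0+4B(t+MQ)+O(1)\le18Bt.
\end{equation}

Next let $a'\in L$ be the leading coefficient of $\Theta$ at $\gamma$. By Lemma \ref{atgamma} and Cauchy's inequality,
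\[
|a'|_w\le C_wp_w\max\{1,|2|_w\}^Q\max\{1,|\gamma|_w\}^Q\sigma_w^{-\mu}.
\]
Suppose that $w$ lies above $v$, so that it is induced by some $\iota$. On the disk $|T-\iota\gamma|<1$ we have $|T/\iota\gamma-1|<\rho_v$. So the binomial series for $z=z_\iota(T/\iota\gamma)^{-1/M}$ converges there, and $|z|\le2|z_\iota|$. Also $\rho_v^{-M}\le|\gamma|_w$. Thus \eqref{close} and \eqref{schwarz} improve the bound for $|a'|_w$ by the factor $e^{-tU/2}$. These places have total weight at least $1/d$, and so
\begin{equation}\label{second}
\frac{tU}{2d}\le10Bt+2Qh+4rM^2h\mu .
\end{equation}

Now $2Qh\le2tU/(\lambda\eta)\le tU/(4d)$, and by \eqref{first} the last term in \eqref{second} is at most $144drM^4Bt/\eta$. Dividing by $t$ we find $U\le616d^2rM^4B/\eta$. This says that $h\le616d^2rM^5B/\eta^2$, contrary to our assumption.
\end{proof}

\section{Monodromy over $\C$}\label{monodromy}

Throughout this section $P$ is not exceptional, and constants depend only on $P$. The groups $\Gamma_n$ are understood in much more detail for various classes of polynomials; see \cite{Pink,HLW,Radi,FT}. We need statements that hold for all $P$, and we derive them from the following theorem.

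\begin{thm}[Zieve and M\"uller \cite{ZM}; see also Pakovich \cite{Pak}]\label{zm}
If $f$ and $g$ are polynomials with $f\circ g=\It n$, then $f=\It i\circ\hat f$, $g=\hat g\circ\It j$ and $\hat f\circ\hat g=\It k$ for some polynomials $\hat f,\hat g$ and some $i,j,k\ge0$ with $k\le\log_2(D+2)$.
\end{thm}

Let $\Pi$ be the set of points $\It i(\xi)$ with $i\ge1$ and $P'(\xi)=0$. We have $|\Pi|\ge2$, since otherwise $P$ is conjugate to $X^D$. Call $b\in\C$ \emph{$k$-bad} if every simple root of $\It k-b$ lies in $\Pi$.

\begin{lemma}\label{bad}
For every large $k$ there is at most one $k$-bad point.
\end{lemma}

\begin{proof}
An infinite critical orbit meets a fibre of $\It k$ at most once. So a fibre contains at most $C$ points of $\Pi$, with $C$ independent of $k$. Hence at least $(D^k-C)/2$ zeros of $(\It k)'$, counted with multiplicity, lie over each $k$-bad point. If $b\ne b'$ are both $k$-bad, then fewer than $C$ zeros lie over other points. For a critical point $\xi$, the polynomial $\It{(k-i)}-\xi$ divides $(\It k)'$, and its zeros lie over $\It i(\xi)$. So if $D^{k-3}\ge C$ then $\It i(\xi)\in\{b,b'\}$ for $i=1,2,3$. It follows that $\Pi=\{b,b'\}$.

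A simple root of $(P-b)(P-b')$ outside $\Pi$ would pull back to simple roots of $\It k-b$ or $\It k-b'$ outside $\Pi$. So all roots of $(P-b)(P-b')$ other than $b$ and $b'$ are multiple. There are $D+1$ distinct roots, and so $(P-b)(P-b')=(X-b)(X-b')R^2$ for a polynomial $R$. This equation characterizes the conjugates of $\pm$ the Chebyshev polynomials \cite[Section 4.1]{Pak}, and we have a contradiction.
\end{proof}

Call $P$ \emph{reduced} if there is no identity $P-b=(X-b)^rR^q$ with $b\in\C$, $R$ a polynomial and $q$ a prime not dividing $r$.

\begin{lemma}\label{reduce}
If $P$ is not reduced then, after conjugating by a translation, $P=X^rR(X)^m$ with $r$ and $m$ coprime and with $\tilde P=X^rR(X^m)$ non-exceptional and reduced.
\end{lemma}

\begin{proof}
Move $b$ to $0$ and write $P=X^rR^m$ with $R(0)\ne0$ and with $m\ge2$ coprime to $r$ and maximal. Since $P(X^m)=\tilde P(X)^m$, and a polynomial semiconjugacy relates exceptional polynomials only to exceptional ones \cite[Section 4.1]{Pak}, $\tilde P$ is not exceptional. Suppose that $\tilde P-b=(X-b)^{r'}R_1^q$ with $q\nmid r'$. Then $b$ is $k$-bad for $\tilde P$ for every $k$. As $\tilde P(\zeta X)=\zeta^r\tilde P(X)$ for $\zeta\in\mu_m$, the set of $k$-bad points is stable under $\mu_m$. So $b=0$ by Lemma \ref{bad}. But then $q\nmid r$ and $R$ is a $q$-th power, contradicting the maximality of $m$.
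\end{proof}

\emph{Until the end of Section \ref{groups} we assume that $P$ is reduced.}

Consider the tree whose vertices of level $j$ are the roots of $\It j(X)-T$ in an algebraic closure of $\C(T)$. A vertex $y$ lies \emph{below} $x$, at depth $k\ge0$, if $\It k(y)=x$. A \emph{ray} is a sequence $(x_i)$ with $x_0=T$ and $P(x_{i+1})=x_i$. Let $\Omega_x$ be the field generated over $\C$ by the vertices below $x$, and put $\Omega=\Omega_T$ and $\Gamma=\Gal(\Omega/\C(T))$. The group $\Gamma$ is transitive on rays, and $\Gamma_n$ is its image on the first $n$ levels. Write $W_n$ for the kernel of $\Gamma\to\Gamma_n$.

For a subgroup $A$ of $\Gamma$, let $A[x]$ be the group induced on the subtree below $x$ by the stabilizer of $x$ in $A$. Then $\Gamma[x]=\Gal(\Omega_x/\C(x))$ is a copy of $\Gamma$. We say that $A$ is \emph{full at $x$} if $A[x]=\Gamma[x]$. In that case it is also full at every vertex below $x$.

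By L\"uroth's theorem, fields between $\C(T)$ and $\C(x_n)$ correspond to decompositions of $\It n$. So Theorem \ref{zm} gives a constant $l$ such that, for every ray and every field $E$ between $\C(T)$ and $\bigcup\C(x_i)$,
\begin{equation}\label{blocks}
x_j\notin E\quad\text{implies}\quad E\subset\C(x_{j+l}).
\end{equation}

\begin{lemma}\label{normal}
A non-trivial closed normal subgroup $N$ of $\Gamma$ is full at every vertex of sufficiently large level. So is any open subgroup.
\end{lemma}

\begin{proof}
The second statement follows from the first, because $\Gamma$ is infinite. Let $E=\Omega^N$, and suppose that $N$ acts non-trivially on level $j$. Then $E$ contains no vertex of level $j$. Let $y$ have level $j+l$, and let $x$ lie at depth $k$ below $y$, with $k$ large. By \eqref{blocks} we have $E\cap\C(x)=E\cap\C(y)$. As $E/\C(T)$ is Galois, it follows that $E(y)$ and $\C(x)$ are linearly disjoint over $\C(y)$.

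The fixed field of $N[x]$ is $E(x)\cap\Omega_x$. Suppose that it is not $\C(x)$. Then there is a non-trivial finite Galois extension $E_0$ of $\C(y)$ inside $E(y)$ with $E_0(x)\subset\Omega_x$. The extension $\Omega_x/\C(x)$ is unramified outside $\Pi\cup\{\infty\}$, so every finite branch point of $E_0/\C(y)$ is $k$-bad. By Lemma \ref{bad} there is just one such point $b$. Hence $E_0$ contains $(y-b)^{1/q}$ for some prime $q$.

Let $\Sigma_i$ be the set of roots of $\It i-b$ of multiplicity prime to $q$. Then $\Sigma_k\subset\Pi$, and $\Sigma_k$ is non-empty by linear disjointness. So $\Sigma_1$ is non-empty and its elements are $(k-1)$-bad. It therefore consists of one point $b_1$, and $P-b=(X-b_1)^rR^q$ with $q\nmid r$. In particular $q\nmid D$, so every point has a preimage under $P$ of multiplicity prime to $q$. Thus $\Sigma_{k-1}=P(\Sigma_k)\subset\Pi$, and $b$ is also $(k-1)$-bad. This gives $b=b_1$, which is impossible as $P$ is reduced.
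\end{proof}

An automorphism of the tree is \emph{supported below $x$} if it fixes all vertices except possibly those of positive depth below $x$. Write $A(x)$ for the group of elements of $A$ supported below $x$. It can be identified with a normal subgroup of $A[x]$.

\begin{lemma}\label{rigid1}
The group $\Gamma$ is not abelian, and $\Gamma(x)\neq1$ for $x$ of level $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{bad} there are $a\in\Pi$ and $k$ such that $\It k-a$ has a simple root $a'\notin\Pi$. Take a vertex $y$ of level $k$ and a place of $\Omega$ at which $y=a'$. Its inertia group in $\Gamma$ is non-trivial and acts trivially on $\Omega_y$. So $A_0=\Gal(\Omega/\Omega_y)$ is non-trivial. If $\Gamma$ were abelian then, being transitive on rays, it would have trivial ray stabilizers. So $\Gamma$ is not abelian.

Let $\mathcal C$ be the family of closed subgroups with open normalizer, and let $A\in\mathcal C$. By Lemma \ref{normal} the normalizer is full at all vertices $x$ of some level, and then $A[x]$ is normal in $\Gamma[x]$. Applying the lemma again, at every vertex $x$ of large enough level either $A$ is full or $A[x]=1$. Let $Z(A)$ be the set of rays on which $A$ is eventually full. It is open and closed. We make two observations.

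First, $Z(A\cap A')=Z(A)\cap Z(A')$ for $A,A'\in\mathcal C$. To see this, take $j$ such that $W_j$ normalizes both groups, so that $[A\cap W_j,A'\cap W_j]\subset A\cap A'$. If $A$ and $A'$ are full at $x$, then $(A\cap W_j)[x]$ and $(A'\cap W_j)[x]$ are open in $\Gamma[x]$. So both are full at every $z$ far enough below $x$. As $\Gamma$ is not abelian, $(A\cap A')[z]\ne1$ for all these $z$.

Second, $A_0\in\mathcal C$, and $Z(A_0)$ is proper and non-empty. It is proper because $A_0[y]=1$. If it were empty, then for large $j$ the groups $A_0$ and $W_j$ would normalize each other and meet trivially, and so commute. Then $W_j$ and its centralizer would be non-trivial closed normal subgroups. Both would be full at some vertex, and $\Gamma$ would be abelian.

Now fix a ray $\omega=(x_i)$, and let $Y$ be the intersection of all the sets $Z(A)$ containing $\omega$. If $g\in\Gamma$ and $g\omega\in Y$, then $gY\subset Y$. Comparing images on each finite level gives $gY=Y$. So $Y$ is the orbit of $\omega$ under a closed group containing the stabilizer of $\omega$. If $Y\ne\{\omega\}$, then by \eqref{blocks} this group contains the stabilizer of some $x_i$, and $Y$ contains every ray through $x_i$. But a suitable conjugate of the copy of $A_0$ in $\Gamma[x_i]$ has as its preimage a group $A\in\mathcal C$ such that $Z(A)$ contains $\omega$ and omits some ray through $x_i$. So $Y=\{\omega\}$.

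By compactness and the first observation, some non-empty $Z(A)$ consists of rays through $x_1$. For large $j$ the group $A\cap W_j$ is then non-trivial and supported below $x_1$.
\end{proof}

In particular the closed commutator subgroup $\Gamma'$ is non-trivial, and so it is full at all vertices of some level $c_0$.

\begin{lemma}\label{rigid}
There is a constant $c_1$ such that, for $x$ of level $j\ge1$, the group $\Gamma(x)$ is full at every vertex of depth at least $c_1\log(2j)$ below $x$.
\end{lemma}

\begin{proof}
Let $\rho(j)$ be the least depth that works for level $j$. By Lemmas \ref{normal} and \ref{rigid1}, $\rho(1)$ is finite. So it is enough to prove that
\[
\rho(i+j)\le\max\{\rho(i),\rho(j)\}+c_0 .
\]
Let $x$ have level $i$, let $y$ lie at depth $j$ below $x$, and let $z$ lie at depth $\max\{\rho(i),\rho(j)\}$ below $y$. Let $A$ consist of the elements of $\Gamma$ which fix $x$ and whose restriction to the subtree below $x$ is supported below $y$. Both $\Gamma(x)$ and $A$ are full at $z$. The commutator of an element of $\Gamma(x)$ with an element of $A$, both fixing $z$, is supported below $y$. So $\Gamma(y)[z]\supset\Gamma[z]'$, and the inequality follows.
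\end{proof}

\begin{lemma}\label{size}
There are $\delta>0$ and $c$ such that $\log|\Gamma_n|=\delta D^n+O(n^c)$.
\end{lemma}

\begin{proof}
Take $x$ of level $1$, and let $N$ be the normal subgroup of $\Gamma$ corresponding to $\Gamma(x)\subset\Gamma[x]$. Choose a level $j$ at which $N$ is full, and put $N^*=N\cap W_j$. Let $V$ be the group of $g\in W_j$ whose restriction below $z$ lies in $N^*[z]$ for every $z$ of level $j$. It is open in $\Gamma$. If $V_z$ is the kernel of the action of $V$ below $z$, then $V=N^*V_z$. The iterated commutator of the $D^j$ groups $V_z$ lies in their intersection, which is trivial. So $V/N^*$ is nilpotent.

Let $N_n$ be the image of $N$ in $\Gamma_n$. We have shown that $\Gamma_n/N_n$ has a nilpotent subgroup of bounded index and bounded class. The group $\Gamma_n$ is generated by at most $Dn$ elements, one for each critical value of $\It n$, and its exponent divides $(D!)^n$. So the nilpotent subgroup has $O(n)$ generators, and its lower central series gives $\log[\Gamma_n:N_n]=O(n^c)$. Since
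\[
|N_n|^D\le|\Gamma_{n+1}|\le D!\,|\Gamma_n|^D,
\]
we get $\log|\Gamma_{n+1}|=D\log|\Gamma_n|+O(n^c)$. This gives the formula with some $\delta\ge0$. By Lemma \ref{rigid}, for large $n$ the group $\Gamma_{2n}$ contains a direct product of $D^n$ non-trivial groups. So $\delta>0$.
\end{proof}

\section{Groups with large action on subtrees}\label{groups}

We use the notation $H[x]$ and $H(x)$, and the word \emph{full}, also for subgroups $H$ of $\Gamma_s$, acting on the first $s$ levels. A subscript $k$ denotes the image on the first $k$ levels of the relevant tree. Constants still depend only on $P$.

\begin{lemma}\label{smallindex}
There is a constant $c_2$ with the following property. Let $s,\Lambda\ge2$ and let $H\subset\Gamma_s$ be a subgroup with $\log[\Gamma_s:H]\le\Lambda$.
\begin{itemize}
\item[(a)] For all but at most $2\Lambda$ of the vertices $x$ of a given level, $H$ is full at every vertex of depth at least $c_2\log s$ below $x$.
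\item[(b)] If $\kappa\ge c_2\log(\Lambda s)$ is an integer and $w$ has level at most $s-\kappa$, then the commutator subgroup $H(w)'$ is full at some vertex of depth $\kappa$ below $w$.
\item[(c)] If $w$ has level $j$, then $\log|H(w)|\ge\delta D^{s-j}-\Lambda-s^{c_2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be a set of vertices of the same positive level, and let $R_x$ be the image of $\Gamma(x)$ in $\Gamma_s$. The group $H\cap\prod_{x\in\mathcal X}R_x$ has index at most $e^\Lambda$ in this direct product. So it projects onto $R_x$ for all but at most $\Lambda/\log2\le2\Lambda$ of the $x$. With Lemma \ref{rigid} this gives (a).

For (b), let $\mathcal X$ consist of the vertices at depth $i$ below $w$, where $i$ is least with $D^i>2\Lambda$. We find that $H(w)$ is full at a vertex of depth $O(\log(\Lambda s))$ below $w$. Then $H(w)'$ is full $c_0$ levels further down.

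For (c), consider the subgroup of $\Gamma_s$ fixing all children of all proper ancestors of $w$. It has index at most $(D!)^j$. For each $1\le i\le j$ there are $D-1$ subtrees which leave the path to $w$ at level $i$, and the subgroup acts on each of them through a copy of $\Gamma_{s-i}$. The common kernel is $\Gamma_s(w)$. So
\[
\log|\Gamma_s(w)|\ge\log|\Gamma_s|-j\log D!-(D-1)\sum_{i=1}^j\log|\Gamma_{s-i}|,
\]
and (c) follows from Lemma \ref{size}.
\end{proof}

We also need a commutator trick familiar from the theory of branch groups \cite{Gri}. Suppose that $N$ is normal in $H$ and that $g\in N$ moves $w$. For $a\in H(w)$ the element
\begin{equation}\label{trick}
a\cdot ga^{-1}g^{-1}\in N
\end{equation}
agrees with $a$ below $w$, and moves only vertices below $w$ and $gw$. Its commutator with $b\in H(w)$ is $[a,b]$. So $H(w)'\subset N$.

\begin{propn}\label{propagate}
There is a constant $c_3$ with the following property. Let $\Lambda\ge2$, let $n\ge m_0\ge c_3\log\Lambda$ be integers, and put $m=n+m_0$. Let $G$ be a subgroup of $\Gamma_n$ and let $y$ be a vertex of level $j_0\le n/20$. Suppose that
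\begin{itemize}
\item[(i)] $G[y]$ is transitive on the vertices of level $n$ below $y$;
\item[(ii)] if $x$ is the root or lies below $y$, and $x$ has level $j$, then
\[
\log[\Gamma_s:G[x]_s]\le\Lambda s\quad\text{for }1\le s\le\min\{n-j,(m-j)/6\}.
\]
\end{itemize}
Then $\log|G(y)|\ge(1-1/\Lambda)\delta D^{n-j_0}$.
\end{propn}

\begin{proof}
The main task is to find elements of $G$ with small support. We will push such elements down the tree, raising them to a power at each stage to keep the support small.

Fix a prime $p$ dividing $D$, and let $p^{e(t)}$ be the largest order of a $p$-element of $\Gamma_t$. Then $e(t+t')\le e(t)+e(t')$. Also $e(t)\ge t$, because inertia at infinity gives a cycle of length $D^t$. So $e(t)/t$ converges to its infimum $\lambda\ge1$, and for large $t$
\begin{equation}\label{exponent}
\lambda t\le e(t)\le1.01\lambda t .
\end{equation}

For $m/8\le k\le n$ put $t(k)=\lfloor(m-k)/20\rfloor$. By taking $c_3$ large we can make $t(k)/\log\Lambda$ as large as we please. So if $t=t(k)$, then Lemma \ref{smallindex}(b) applies with $\kappa=\lfloor t/100\rfloor$ to the groups in (ii) with $t\le s\le5t$. We prove the following by induction on $k$.

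\smallskip
\noindent$(*_k)$ \emph{With $t=t(k)$, there is a vertex $w$ of level $k-t$ below $y$ such that $G_k(w)$ is full at a vertex of depth $\lfloor t/100\rfloor$ below $w$.}
\smallskip

Note that $k-t>m/20\ge j_0$. If $k\le m/6$, then $t\le k\le5t$, and $(*_k)$ follows from Lemma \ref{smallindex}(b) and (ii) at the root.

Suppose that $k>m/6$. Put $\ell=\lceil t/2\rceil$, $k'=k-\ell$ and $t'=t(k')$. Then $k'\ge m/8$, $t'\ge1.025t-1$ and $t'+\ell\le2t$. Let $w'$ be the vertex given by $(*_{k'})$. By \eqref{exponent}, $G_{k'}(w')$ contains a $p$-element $g$ of order at least $p^{0.99\lambda t'}$. Lift $g$ to a $p$-element of $G_k$. The lift fixes each vertex of level $k'$ not below $w'$, and acts below it through a $p$-element of $\Gamma_\ell$. So its $p^{e(\ell)}$-th power $g_1$ lies in $G_k(w')$.

If $g_1$ fixed all vertices of level $k-t=k'-(t-\ell)$, then $g$ would have order at most $p^{e(\ell)+e(t-\ell)}\le p^{1.01\lambda t}$. This is impossible, since $0.99t'>1.01t$. So $g_1$ moves a vertex $w$ of level $k-t$, necessarily below $w'$. Put $H=G_k[w']$. Its normal subgroup $G_k(w')$ contains $H(w)'$, by the commutator trick, and so $G_k(w)\supset H(w)'$. The group $H$ acts on $s=t'+\ell\le2t$ levels, so it is covered by (ii). Now $(*_k)$ follows from Lemma \ref{smallindex}(b).

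Finally take $t=t(n)$ and $u=\lfloor t/2\rfloor$. Let $w$ be any vertex of level $n-t$ below $y$, and put $H=G[w]$. By $(*_n)$ and (i), $G(w)$ is full at every vertex of depth $\lfloor t/100\rfloor$ below $w$. So its orbits on the vertices of level $n-u$ below $w$ have at least $D^{t/3}$ elements. Choose a representative of each orbit. For every other vertex $x$ in these orbits, apply \eqref{trick} with $a\in H(x)$ and with $g\in G(w)$ sending $x$ to its representative. We obtain a subgroup of $G(w)$ which projects onto the product of these groups $H(x)$. The groups $G(w)$ generate their direct product in $G(y)$, so Lemma \ref{smallindex}(c) gives
\[
\log|G(y)|\ge(1-D^{-t/3})D^{n-u-j_0}(\delta D^u-\Lambda t-t^{c_2}).
\]
This is at least $(1-1/\Lambda)\delta D^{n-j_0}$ when $c_3$ is large.
\end{proof}

\section{Galois bounds for iterates}\label{bounds}

We now prove Theorems \ref{main} and \ref{full}. Until Lemma \ref{top}, constants depend only on $P$, $[K:\Q]$ and $\eta$.

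We may replace $K$ by an extension of bounded degree. We may also replace $P$ by a linear conjugate, at the cost of halving $\eta$. So we assume that $P$ is monic.

We may further assume that $P$ is reduced. For suppose that it is not, and let $\tilde P$ and $m$ be as in Lemma \ref{reduce}. Choose $\tilde\gamma$ with $\tilde\gamma^m=\gamma\ne0$. Since $r$ and $m$ are coprime, $x\mapsto x^m$ maps the roots of $\tilde P^{\circ n}-\tilde\gamma$ bijectively to those of $\It n-\gamma$. If $\tilde P(x)\ne0$, then $x^r=\tilde P(x)/R(x^m)$, and so $x\in K(x^m,\tilde P(x))$. By induction, corresponding roots generate the same field over $K(\tilde\gamma)$. The same holds with $T$ in place of $\gamma$, so passing to $\tilde P$ changes $\log|\Gamma_n|$ by at most $\log m$. For Theorem \ref{main} we take $\tilde\gamma=\tilde P^{\circ n}(\tilde\alpha)$ with $\tilde\alpha^m=\alpha$, and then primitive roots lift to primitive roots.

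\begin{lemma}\label{window}
There is a constant $c_4$ with the following property. Suppose that $\gamma\in K$ is $\eta$-concentrated, that $s\ge1$ and that $h(\gamma)\ge c_4D^{j+6s}$. If $\It j(\beta)=\gamma$ and $L$ is a finite extension of $K(\beta)$, then the Galois group of $\It s-\beta$ over $L$ has index at most $c_4[L:K]D^{2s}$ in that of $\It s-T$ over $K(T)$.
\end{lemma}

\begin{proof}
We have $\log^+|P(x)|_w=D\log^+|x|_w+O(1)$ uniformly in $w$, and $h(P(x))=Dh(x)+O(1)$. Telescoping gives $\log^+|\beta|_w=D^{-j}\log^+|\gamma|_w+O(1)$ and $h(\beta)=D^{-j}h(\gamma)+O(1)$. So for large $c_4$ the number $\beta$ is $\eta/2$-concentrated over $K$, and $h(\beta)\ge c_4D^{6s}/2$. Since $h(\It s)\ll D^s$, Theorem \ref{hilbert} applies to $F=\It s$.
\end{proof}

The critical values of $\It n$ have height $O(D^n)$. After increasing $c_4$ we can therefore assume that $\It n-\gamma$ has simple roots when $h(\gamma)\ge c_4D^n$. As in Section \ref{runge}, power series at $\gamma$ then identify the roots of $\It j-\gamma$ with the vertices of level $j$, for $j\le n$.

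Let $G$ be the Galois group of $\It n-\gamma$ over $K'=K(\mu_{D^n})$. By Lemma \ref{infinity}, the splitting field of $\It n-T$ over $K'(T)$ embeds in $K'((z))$. So its Galois group is $\Gamma_n$, and $G\subset\Gamma_n$. Suppose that $h(\gamma)\ge c_4D^m$ with $m\ge n$. Taking $L=K'(\beta)$ in Lemma \ref{window}, we obtain for every $x$ of level $j$
\begin{equation}\label{allwindows}
\log[\Gamma_s:G[x]_s]\le\Lambda\quad\text{for }1\le s\le\min\{n-j,(m-j)/6\},
\end{equation}
where $\Lambda=c_5n$ for a constant $c_5\ge4$. Let $u$ be the least integer with $D^u\ge8n\Lambda$ and $u\ge c_2\log(3u\Lambda)$. Then $u=O(\log n)$.

\begin{propn}\label{most}
There is a constant $c$ such that the following holds if $n\ge c$ and $\gamma\in K$ is $\eta$-concentrated with $h(\gamma)\ge n^cD^n$. For all but at most $2\Lambda$ of the vertices $x$ of level $u$, and for every $y$ of level $2u$ below $x$, the group $G[y]$ is transitive on the vertices of level $n$ below $y$, and
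\[
\log|G(y)|\ge(1-1/\Lambda)\delta D^{n-2u}.
\]
\end{propn}

\begin{proof}
Put $m_0=18u+\lceil c_3\log\Lambda\rceil$ and $m=n+m_0$. For large $c$ we have $n\ge m_0$, $2u\le n/20$ and $h(\gamma)\ge c_4D^m$. By \eqref{allwindows} and Proposition \ref{propagate}, only the transitivity needs proof.

Call a vertex \emph{inert} if its stabilizer in $G$ is transitive on its children. Apply Lemma \ref{smallindex}(a) to $G_{3u}$. After excluding at most $2\Lambda$ vertices $x$, this group is full at $y$. So the vertices below $y$ of level less than $3u$ are inert.

Suppose that $3u\le k<n$ and that the vertices below $y$ of level less than $k$ are inert. Then $G[y]$ is transitive on those of level $k$. Take $w$ of level $k-u$ below $y$. By Lemma \ref{smallindex}(b), the group $G[w]_{u+1}$ is full at some vertex of depth $u$ below $w$. So one vertex of level $k$ below $y$ is inert, and hence all are. The result follows by induction.
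\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
The groups $G(y)$ in Proposition \ref{most} generate their direct product. So
\[
\log|G|\ge(1-2\Lambda D^{-u})(1-1/\Lambda)\delta D^n\ge\Big(1-\frac1{2n}\Big)\delta D^n .
\]
The theorem now follows from Lemma \ref{size}.
\end{proof}

For Theorem \ref{main} we must show that a primitive root has a conjugate which avoids the excluded vertices. Let $\alpha\in K$ be non-preperiodic. From now on constants may depend on $K$ and $\alpha$. The orbit of $\alpha$ consists of $S$-integers for a fixed $S$, and $\gamma=\It n(\alpha)$ has height $\gg D^n$ for large $n$. For primitive $\beta\in S_{\alpha,n}$ put $\beta_j=\It{(n-j)}(\beta)$, which is a root of $\It j-\gamma$.

\begin{lemma}\label{top}
There is a constant $j_1$ such that, for large $n$ and every primitive $\beta\in S_{\alpha,n}$, we have $[K(\beta_j):K]\ge D^{j-j_1}$ for $j\le n/14$.
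\end{lemma}

\begin{proof}
First fix $i\ge1$. We claim that for large $n$
\begin{equation}\label{siegel}
[K(\beta_i):K]\ge2^{i-2}/[K:\Q].
\end{equation}
Put $\xi=\It{(n-i)}(\alpha)$. As $\beta$ is primitive, $f(\beta_i,\xi)=0$ for some irreducible factor $f$ over $K$ of
\[
\frac{\It i(X)-\It i(Y)}{\It{(i-1)}(X)-\It{(i-1)}(Y)} .
\]
The leading form of $f$ is a product of factors $X-\zeta Y$ with $\zeta^{D^i}=1$ and $\zeta^{D^{i-1}}\neq1$. The order of such a $\zeta$ is divisible by the $i$-th power of a prime. So $\deg_Xf\ge[K(\zeta):K]\ge2^{i-1}/[K:\Q]$.

The splitting field $\mathcal F$ of $f$ over $K(Y)$ is unramified at $Y=\infty$. Indeed, if $\psi$ is the series of Lemma \ref{infinity} for $\It i$ and $Y=\psi(z)$, then the roots have the form $\psi(\zeta z)$. For large $n$ the polynomial $f(X,\xi)$ has simple roots. Let $H\subset\Gal(\mathcal F/K(Y))$ be a decomposition group at $\xi$. The curve with function field $\mathcal F^H$ has a $K$-rational point above $\xi$. So it is geometrically irreducible, and the number of poles of $Y$ on it is the index of $H$. If there are at least three poles, then by Siegel's theorem \cite[Section 7.3]{BG} the function $Y$ is $S$-integral at only finitely many $K$-rational points. There are finitely many possibilities for $f$ and $H$. So $H$ has index at most $2$ for large $n$, and \eqref{siegel} follows.

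Now let $s\le n/7$, and let $H_s$ be the intersection with $\Gamma_s$ of the Galois group of $\It s-\gamma$ over $K$. By Lemma \ref{window}, $\log[\Gamma_s:H_s]\le c_6s$. Take $s=4i$, where $i$ exceeds a suitable constant, and suppose that
\begin{equation}\label{double}
[K(\beta_i):K]>8c_6i .
\end{equation}
By Lemma \ref{smallindex}(a), there is a conjugate of $\beta_i$ such that $H_s$ is full at all vertices of level at least $3i/2$ below it. Hence $[K(\beta_{j+1}):K(\beta_j)]=D$ for $3i/2\le j<4i$. In particular \eqref{double} holds with $2i$ in place of $i$.

By \eqref{siegel} there is a fixed large $i_0$ for which \eqref{double} holds for all large $n$. Doubling $i$ for as long as $4i\le n/7$, we find that $[K(\beta_{j+1}):K(\beta_j)]=D$ for $2i_0\le j<n/14$. So we can take $j_1=2i_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $h(\gamma)\gg D^n$, Proposition \ref{most} applies with some $n'=n-O(\log n)$ in place of $n$. Let $u$, $\Lambda$ and $G$ be the corresponding data. For large $n$, Lemma \ref{top} gives $[K(\beta_u):K]\ge D^{u-j_1}>2\Lambda$. So after replacing $\beta$ by a conjugate we can assume that $\beta_u$ is not one of the excluded vertices.

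Put $y=\beta_{2u}$. The $D^{n'-2u}$ vertices of level $n'$ below $y$ are then conjugates of $\beta_{n'}\in K(\beta)$, and $G(y)$ acts faithfully on them. So $[K(\beta):K]\ge D^{n'-2u}$, and the normal closure of $K(\beta)$ has degree at least
\[
|G(y)|\ge\exp\big(\delta D^{n'-2u}/2\big).
\]
As $n'-2u=n-O(\log n)$, this proves the statements about $\beta$. For large $n$ the point $\It{(n-1)}(\alpha)$ is not critical, so primitive elements exist, and the bound for $[K_n:K]$ follows.
\end{proof}

\section{Quadratic polynomials}

It remains to prove Theorem \ref{quadratic}. We may assume that $P=X^2+a$ and that $\sqrt{-1}\in K$. The points $a_k=\It k(0)$ are distinct, and $P$ is non-exceptional and reduced.

We use a standard criterion; see Stoll \cite{Sto}. Let $L\supset K$ be a field and let $\beta\in L$. If $\beta-a_1,\dots,\beta-a_s$ are independent in $L^\times/L^{\times2}$, then the Galois group of $\It s-\beta$ over $L$ is the whole automorphism group of the tree. The reason is that the discriminant of $\It k-\beta$ is $\beta-a_k$ times a square, and the signs on the $s$ levels give the Frattini quotient of this $2$-group. In particular $\Gamma_s$ is the whole automorphism group, and $\delta=\log2$. So here we can take $G\subset\Gamma_n$ to be the Galois group of $\It n-\gamma$ over $K$ itself.

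Let $\gamma\in K$ be $\eta$-concentrated, and fix a large multiple $j$ of $3$. Call a root $y$ of $\It j-\gamma$ \emph{good} if $[K(y):K]\ge2^{j/3}$.

\begin{lemma}\label{squares}
There is a constant $c$, depending also on $j$, with the following property. If $y$ is good, $I$ is a non-empty subset of $\{1,\dots,k\}$ and $h(\gamma)\ge c|I|2^k$, then $\prod_{i\in I}(y-a_i)$ is not a square in $K(y)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{several}, with $L=K$, to the polynomials $F_i=\It j(X^2+a_i)$ for $i\in I$. Here $M=2^{j+1}$ and $B\ll_j2^k$. We get $[\mathcal A:H]\le c'4^j$, with $c'$ independent of $j$.

For a vertex $x$ of level $j$ put $\pi_x=\prod_{i\in I}(x-a_i)$. Let $\mathcal F$ be generated over $K$ by these vertices. If $i\in I$ then $a_{i+j}$ is not a critical value of $\It j$. So at a place of $\mathcal F$ where $x=a_i$, the element $\pi_x$ has order $1$ and every other $\pi_{x'}$ has order $0$. Hence adjoining all the $\sqrt{\pi_x}$ to $\mathcal F$ gives a Galois extension of $K(T)$ of degree $|\Gamma_j|2^{2^j}$. Its group is a quotient of $\mathcal A$.

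If the product in the statement is a square in $K(y)$, then the same is true for each conjugate of $y$. The image of $H$ in this quotient then has order at most $|\Gamma_j|2^{2^j-[K(y):K]}$. So $2^{2^{j/3}}\le c'4^j$, which is false for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
We may assume that $\epsilon\le1$. Suppose that $h(\gamma)\ge c2^m$, where $m=n+m_0$, the constant $c$ is large in terms of $j$, and $m_0\ge6$ is a constant to be chosen. By Lemma \ref{window} there is a constant $c_7$, independent of $j$, such that
\begin{equation}\label{rootwindow}
\log[\Gamma_s:G_s]\le c_7s\quad\text{for }1\le s\le\min\{n,m/6\}.
\end{equation}

Let $y$ be good. Suppose that $\It k-y$ is irreducible over $K(y)$, with a root $\beta$, and that $j+k+6s\le m$. The norm of $a_i-\beta$ from $K(\beta)$ to $K(y)$ is $a_{i+k}-y$. So by Lemma \ref{squares} the elements $\beta-a_1,\dots,\beta-a_s$ are independent modulo squares in $K(\beta)$, and the Galois group of $\It s-\beta$ over $K(\beta)$ is $\Gamma_s$. The case $s=1$ shows that $\It{(k+1)}-y$ is irreducible over $K(y)$. By induction on $k$, together with \eqref{rootwindow}, the hypotheses of Proposition \ref{propagate} hold for large $n$ with the constants $\Lambda=\max\{c_7,2/\epsilon\}$ and $m_0=6+\lceil c_3\log\Lambda\rceil$. So $G[y]$ is transitive on the vertices of level $n$ below $y$, and
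\begin{equation}\label{goodbound}
\log_2|G(y)|\ge(1-\epsilon/2)2^{n-j}.
\end{equation}

Now apply Lemma \ref{smallindex}(a) to $G_j$. For all but at most $2c_7j$ of the vertices $x$ of level $j/3$, this group is full at the vertices of level $2j/3$ below $x$. Every vertex of level $j$ below such an $x$ is good. So the proportion of $y$ that are not good is at most $2c_7j2^{-j/3}$, which is less than $\epsilon/2$ for large $j$. Summing \eqref{goodbound} over the good $y$ gives $\log_2|G|\ge(1-\epsilon)2^n$. This is the second statement of the theorem.

For the first, take $\gamma=\It n(\alpha)$ and let $\beta\in S_{\alpha,n}$ be primitive. If $j\ge2j_1$ and $n$ is large, then $y=\beta_j$ is good by Lemma \ref{top}. The argument above applies, with $\epsilon=1$, for some $n'=n-O(1)$ in place of $n$. As in the proof of Theorem \ref{main}, we get $[K(\beta):K]\ge2^{n'-j}$, and by \eqref{goodbound} the normal closure of $K(\beta)$ has degree at least $2^{2^{n'-j-1}}$.
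\end{proof}

\end{document}
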